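\documentclass{amsart}

\title[Fixed sets in the Hilbert cube]{Fixed sets in the Hilbert cube: Smith's theorem has no homological converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\longra}{\longrightarrow}
\newcommand{\x}{\times}
\newcommand{\inv}{^{-1}}

\begin{document}

\begin{abstract}
Smith's theorem implies that the fixed set of a homeomorphism of prime period $p$ of the Hilbert cube is acyclic mod $p$.
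Van~Mill--West proved the converse for compacta with the shape of a compact ANR.
We show that the converse is false in general (\ref{exm:curve}) and that no homological hypothesis repairs it (\ref{cor:main}).
This comes from our main result (\ref{thm:main}): every compact polyhedron of dimension at least five has a cell-like image, indistinguishable from it in every generalized cohomology theory, that is not the fixed set of any homeomorphism of prime period of any locally compact ANR.
The obstruction (\ref{thm:obstruction}) lives in the finite stages of the homotopy fixed point tower.
\end{abstract}

\maketitle

\section*{Historical introduction and statement of results}

P\,A~Smith proved (1941) that if a homeomorphism of prime period $p$ acts on a compact space with the mod $p$ \v{C}ech cohomology of a point, then its fixed set has this cohomology too \cite{Smith}.
The converse problem asks what more can be said of the fixed set when the ambient space is as simple as possible.
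Without compactness there is no restriction, as V~Klee realized (1953) every compact subset of Hilbert space as the fixed set of a periodic homeomorphism \cite{Klee}.
For finite complexes, Smith's restriction is the only one: L~Jones showed (1971) that every mod $p$ acyclic finite complex is the fixed set of an action of $\Z/p$ on a finite contractible complex \cite{Jones}.

Between these two settings lies the \emph{Hilbert cube} $Q = [-1,1]^\infty$.
Its fixed sets are subject to Smith's theorem, but they may have any dimension and need not be absolute neighborhood retracts (ANRs).
L\,S~Newman carried Jones' theorem over (1977) to fixed sets that are compact $Q$-manifolds \cite{Newman}.
The strongest converse known to us is that of J~van~Mill and J\,E~West (2026): a compactum \emph{with the shape of a compact ANR} is homeomorphic to the fixed set of a period $p$ homeomorphism of $Q$ if and only if it is acyclic mod $p$ \cite{vMW}.
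In particular, every cell-like compactum occurs, however bad it is locally.
They point out the difficulty of finding necessary and sufficient conditions in general.
Their theorem leaves open whether its hypothesis on shape can be deleted, or at least be traded for conditions on cohomology.

We answer both questions negatively.
Outright deletion fails for an elementary reason, since Smith theory also constrains the finite covering spaces of a fixed set (\ref{exm:curve}).
But that constraint is again homological, and it is vacuous in the simply connected case.
The real content is the second question.
For every compact polyhedron $A$ of dimension at least five, we construct a cell-like map $A \longra F$ that induces an isomorphism in every generalized cohomology theory, over every closed subset of $F$, such that $F$ is not the fixed set of any homeomorphism of prime period of any locally compact ANR (\ref{thm:main}).
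Taking $A$ to be the $5$-cell, we get a continuum that is $k$-connected and locally $k$-connected for all $k$, has finite cohomological dimension, and is acyclic in every theory, but is not the fixed set of any action on $Q$ of a finite $p$-group or a torus, nor of any semifree action on $Q$ of a nontrivial compact Lie group (\ref{cor:main}).
The same continuum serves for all primes.

The proof joins two lines of work that descend from a conjecture of D~Sullivan (1970).
The first compares fixed points with \emph{homotopy fixed points.}
H~Miller settled the case of trivial actions (1984), and the general case is due to Dwyer--Miller--Neisendorfer (1989), G~Carlsson (1991), and J~Lannes (1992).
Their theorem (\ref{lem:Sullivan}) requires finite dimension, so it cannot be applied to $Q$.
Instead we map the given action to a finite complex, the join of a Moore space with a representation sphere, and we examine each finite stage of the homotopy fixed point tower of that complex.
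This yields a necessary condition on a fixed set that does not mention the action (\ref{thm:obstruction}, \ref{thm:ANR}).
We do not claim that this condition is sufficient.

The second line is in dimension theory.
A\,N~Dranishnikov found (1988) infinite-dimensional compacta of finite cohomological dimension \cite{Dranishnikov}.
J~Dydak and J\,J~Walsh obtained (1993) cohomological dimension two by means of Miller's theorem \cite{DW}, and M~Levin recast their method (2001) around targets with finite homotopy groups \cite{Levin}.
Our inductive step (\ref{lem:step}) is theirs, fed with a theorem of C\,A~McGibbon (1997) on infinite loop spaces.
The new feature is that the target is not chosen in advance.
At each step, the generalized Sullivan conjecture supplies one more target, which rules out one more representation sphere (\ref{thm:existence}).

Throughout, a \emph{compactum} is a compact metrizable space, polyhedra are compact, ANRs are metrizable, and cohomology is in the sense of \v{C}ech.
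A map is \emph{essential} if it is not homotopic to a constant.
Mapping spaces are taken among compactly generated spaces.
Our references for the basic theories of retracts, shape, and compact transformation groups are \cite{Hu}, \cite{MS}, and \cite{Bredon_TG}.

\section{Homotopy fixed points, I: finite stages}

\begin{defn}\label{defn:test}
Let $p$ be a prime.
A \textbf{$p$-torsion polyhedron} is a simply connected polyhedron whose reduced integral homology groups are finite $p$-groups.
By Serre's theorem, its homotopy groups are finite $p$-groups.
A \textbf{$p$-pair} $(P,V)$ is a finite $p$-group $P$ with a finite-dimensional orthogonal representation $V$ such that $V^P=0$.

Let $M$ be a $p$-torsion polyhedron with the trivial $P$-action, and write $S(V)$ for the unit sphere.
The join $K := M * S(V)$ is a finite simplicial $P$-complex with $K^P = M$.
Being an iterated suspension of $M$, it is again a $p$-torsion polyhedron.
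Write $E_m P$ for the $(m+1)$-fold join of $P$, and $EP := \bigcup_m E_m P$.
The \textbf{test spaces} are the spaces of equivariant maps
\[
T_m(M,P,V) ~:=~ \Map(E_m P,\, M * S(V))^P \qquad (m \geqslant 0).
\]
The \textbf{test map} $\iota_m: M \longra T_m(M,P,V)$ sends a point to the constant map at it.
\end{defn}

We shall use three known results.
The first is the generalized Sullivan conjecture \cite{DMN} \cite{Carlsson} \cite{Lannes}.
Here $(-)^\wedge_p$ denotes Bousfield--Kan completion.

\begin{lem}[Carlsson, Dwyer--Miller--Neisendorfer, Lannes]\label{lem:Sullivan}
Let $P$ be a finite $p$-group.
Let $K$ be a finite $P$-CW complex.
Then the natural map
\[
(K^P)^\wedge_p \longra \Map(EP, K^\wedge_p)^P
\]
is a weak homotopy equivalence.
\end{lem}

The second is derived in \cite{McGibbon} from Miller's theorem \cite{Miller}.

\begin{lem}[McGibbon]\label{lem:McGibbon}
Let $\Omega$ be a simply connected CW complex that is an infinite loop space.
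Let $K$ be a simply connected finite complex.
Then the space of pointed maps $\Omega \longra K^\wedge_p$ is weakly contractible.
\end{lem}

A $p$-torsion polyhedron maps by a weak equivalence to its $p$-completion.
So the completions may be erased in our applications of these two lemmas.
The third result follows from \cite[IX:3.1]{BK}, since a tower of finite groups has trivial $\lim^1$.

\begin{lem}[Milnor, Bousfield--Kan]\label{lem:tower}
Let $Z_0 \longleftarrow Z_1 \longleftarrow \cdots$ be a tower of Serre fibrations such that every path component of every $Z_i$ has finite fundamental group.
Then $\pi_0(\lim Z_i) \longra \lim \pi_0(Z_i)$ is injective.
\end{lem}

\begin{rem}\label{rem:free}
Let $E$ be a finite free $P$-CW complex, and let $Z$ be a $P$-space.
Attach one orbit of cells at a time.
This presents $\Map(E,Z)^P$ as the top of a finite tower of fibrations, in which each fiber is the space of extensions over $D^i$ of a map $S^{i-1} \longra Z$.
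Such a fiber is empty or is homotopy equivalent to an $i$-fold loop space of $Z$.
Hence $\Map(E,-)^P$ takes $P$-maps that are non-equivariant weak equivalences to weak equivalences.
\end{rem}

\begin{prop}\label{prop:test}
Let $T$ be a test space.
\begin{enumerate}
\item $T$ is an ANR.
\item For any polyhedron $L$, each component of $\Map(L,T)$ has finite homotopy groups.
\item For any $\Omega$ as in Lemma~\ref{lem:McGibbon}, the inclusion $T \longra \Map(\Omega,T)$ of the constant maps is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Write $T = \Map(E,K)^P$ with $E = E_m P$ and $K = M * S(V)$.

The finite simplicial $P$-complex $K$ is an equivariant neighborhood retract of a representation $R$.
So $T$ is a retract of an open subset of the Banach space $\Map(E,R)^P$.
This proves (1).

Since $\Map(L,T) = \Map(L \x E,K)^P$ and $K$ has finite homotopy groups, (2) follows from Remark~\ref{rem:free}.

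By Lemma~\ref{lem:McGibbon} and the evaluation fibration, the $P$-map $K \longra \Map(\Omega,K)$ is a weak equivalence.
Apply $\Map(E,-)^P$ to it (\ref{rem:free}).
Since $\Map(E,\Map(\Omega,K))^P = \Map(\Omega,T)$, we obtain (3).
\end{proof}

If $V \neq 0$ then $\iota_0$ is nullhomotopic.
Nonetheless, on any one polyhedron, the test maps eventually lose nothing.

\begin{prop}\label{prop:detect}
Let $f: L \longra M$ be an essential map from a polyhedron to a $p$-torsion polyhedron.
For each $p$-pair $(P,V)$, there exists $m$ such that the composite $\iota_m f: L \longra T_m(M,P,V)$ is essential.
\end{prop}

\begin{proof}
Write $T_m := T_m(M,P,V)$.
By Lemma~\ref{lem:Sullivan}, the maps $\iota_m$ assemble to a weak equivalence $M \longra \lim T_m$.
So $\pi_0 \Map(L,M) = \pi_0 \lim \Map(L,T_m)$.
By Proposition~\ref{prop:test}(2) and Lemma~\ref{lem:tower}, this set injects into $\lim \pi_0 \Map(L,T_m)$.

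Let $e: L \longra M$ be a constant map.
Assume that every $\iota_m f$ is nullhomotopic.
Since $M$ is connected, $\iota_m f \simeq \iota_m e$ for all $m$.
Therefore $f \simeq e$, a contradiction.
\end{proof}

\section{Homotopy fixed points, II: an obstruction}

For spaces more general than polyhedra, we turn that conclusion into a definition.

\begin{defn}\label{defn:indelible}
Let $F$ be a compact Hausdorff space, and let $M$ be a $p$-torsion polyhedron.
A map $f: F \longra M$ is \textbf{$p$-indelible} if, for each $p$-pair $(P,V)$, there exists $m$ such that $\iota_m f: F \longra T_m(M,P,V)$ is essential.
\end{defn}

\begin{rem}\label{rem:heredity}
Any extension of a $p$-indelible map to a larger compact space is $p$-indelible.
Also, the existence of a $p$-indelible map depends only on the shape of $F$.
Indeed, a shape equivalence induces natural bijections of homotopy classes of maps into ANRs, and test spaces are ANRs (\ref{prop:test}).
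\end{rem}

\begin{defn}\label{defn:ptrivial}
A nonempty compact Hausdorff space $X$ is \textbf{$p$-trivial} if the inclusion $K \longra \Map(X,K)$ of the constant maps is a weak equivalence for every $p$-torsion polyhedron $K$.
\end{defn}

Recall that $X$ has \textbf{trivial shape} if each map from it to an ANR is nullhomotopic.
This holds for all contractible $X$.

\begin{lem}\label{lem:ptrivial}
Any compact Hausdorff space of trivial shape is $p$-trivial.
So is any compact ANR with the mod $p$ cohomology of a point.
\end{lem}

\begin{proof}
Let $X$ be such a space, and let $i \geqslant 0$.
We must compress any map of pairs $(D^i,S^{i-1}) \longra (\Map(X,K),K)$ into $K$, relative to $S^{i-1}$.
Write $g: S^{i-1} \longra K$ for its restriction, and $R$ for the ANR of all extensions of $g$ over $D^i$.
The given map is adjoint to a map $X \longra R$, and a compression is the same as a nullhomotopy of this adjoint.
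So we are done if $X$ has trivial shape.

Otherwise, note $R \simeq \Omega^i K$.
Its components are simple spaces whose homotopy groups are finite abelian $p$-groups.
The ANR $X$ is homotopy equivalent to a connected finite complex \cite{West}, whose reduced cohomology vanishes with all such coefficients.
So the adjoint is nullhomotopic by obstruction theory.
\end{proof}

A compact Lie group is \textbf{$p$-toral} if its identity component is a torus and its group of components is a $p$-group.
The point of the next theorem is uniformity: by compactness, a single representation $V$ works for all $m$.

\begin{thm}\label{thm:obstruction}
Let a $p$-toral group $G$ act on a $p$-trivial compact Hausdorff space $X$.
Then the fixed set $X^G$ admits no $p$-indelible map.
\end{thm}

\begin{proof}
Write $F := X^G$.
Let $f: F \longra M$ be a map to a $p$-torsion polyhedron.

First we extend $f$ equivariantly.
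Since $F$ is closed in the compact Hausdorff space $X/G$, the map $f$ extends to an invariant map $f': U \longra M$ on an invariant open neighborhood $U$ of $F$.
Choose an invariant map $\lambda: X \longra [0,1]$ that is $0$ near $F$ and is $1$ near $X-U$.
The support $C$ of $\lambda$ is compact and contains no fixed point.

Let $x \in C$.
The orbit $Gx$ embeds in an orthogonal representation \cite[0:5.2]{Bredon_TG}.
Project onto the orthogonal complement $V_x$ of the fixed vectors.
Since the orbit is not a point, its image misses $0$.
By the Tietze--Gleason theorem \cite[I:2.3]{Bredon_TG}, this gives a $G$-map $C \longra V_x$ that is nonzero near $x$.
Take the direct sum of finitely many of these maps with no common zero, and normalize.
We obtain a representation $V$ with $V^G=0$ and a $G$-map $\psi: C \longra S(V)$.
In join coordinates, define the $G$-map
\[
\Phi ~:=~ (1-\lambda) f' + \lambda \psi : X \longra K := M * S(V).
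\]
It restricts to $f$ on $F$.

Next we pass to a finite group.
Write $\mu$ for the subgroup of elements of $p$-power order in the identity component $G_0$.
Since $G_0/\mu$ is uniquely $p$-divisible and $G/G_0$ is a finite $p$-group, the extension $G/\mu \longra G/G_0$ splits.
The preimage in $G$ of a complement is a dense, locally finite $p$-group.
Since $V$ has finite dimension, this dense subgroup contains a finite subgroup $P$ with $V^P=0$.
Thus $(P,V)$ is a $p$-pair.

Finally, fix any $m$.
Let $P$ act on $\Map(X,K)$ by conjugation.
Then $\Phi$ is a fixed point, so the constant map $E_m P \longra \Map(X,K)$ with value $\Phi$ is equivariant.
Since $X$ is $p$-trivial, by Remark~\ref{rem:free}, this constant map is $P$-homotopic to a $P$-map
\[
s: E_m P \longra K \subset \Map(X,K).
\]
Compose the homotopy with the restriction $\Map(X,K) \longra \Map(F,K)$.
Since $P$ acts trivially on $F$, the result is adjoint to a homotopy of maps $F \longra T_m(M,P,V)$.
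It starts at $\iota_m f$ and ends at the constant map with value $s$.
Therefore $\iota_m f$ is nullhomotopic for all $m$, and $f$ is not $p$-indelible.
\end{proof}

\begin{rem}[Conner--Floyd]
Some hypothesis on $G$ is needed.
The group $\Z/6$ acts without fixed points on a sphere that has an equivariant self-map of degree zero \cite{CF}.
The inverse limit $Z$ under this map has no fixed point.
For any compactum $F$, the join $F * Z$ is the limit of a sequence of nullhomotopic maps, so it has trivial shape.
Its fixed set is $F$.
\end{rem}

\section{Periodic maps of locally compact ANRs}

In this section $P = \Z/p$, and cohomology has coefficients in $\F_p$ unless displayed.
We begin by trading local compactness for compactness.

\begin{lem}[Edwards, Chapman]\label{lem:EC}
Let $O$ be a separable, locally compact ANR.
Then $O \x Q$ is homeomorphic to $|J| \x Q$ for some locally finite simplicial complex $J$ \cite[44.1, 37.2]{Chapman}.
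\end{lem}

\begin{lem}\label{lem:compact}
Let $P$ act on a locally compact ANR $X$ with compact fixed set $F$.
Then $P$ acts on a compact ANR with fixed set $F \x Q$.
\end{lem}

\begin{proof}
After passing to a precompact invariant open neighborhood of $F$, we may assume that $X$ is separable.
Let $P$ act on $X \x Q$ through the first factor.
The action on $X-F$ is free, so $O := (X-F)/P$ is a locally compact ANR.
Identify $O \x Q$ with $|J| \x Q$ by Lemma~\ref{lem:EC}.

Choose a compact invariant neighborhood $C$ of $F$ in $X$.
The image $D$ of $(C-F) \x Q$ in $|J| \x Q$ is closed and has compact frontier.
Let $J_0$ be the subcomplex generated by the closed simplices $\sigma$ such that $\sigma \x Q$ meets $D$.
Each such $\sigma \x Q$ is connected, so it lies in $D$ or meets the frontier, and only finitely many meet the frontier.
Hence $|J_0| \x Q$ is the union of $D$ and a compact set.

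Let $X_0 \subset X \x Q$ be the union of $F \x Q$ and the preimage of $|J_0| \x Q$.
It is invariant.
It is compact, being the union of $C \x Q$ and a compact set.
It is covered by two open subsets that are ANRs, namely $\Int(C) \x Q$ and a covering space of $|J_0| \x Q$.
So $X_0$ is an ANR by Hanner's theorem.
\end{proof}

The localization theorem holds for compact spaces of any dimension \cite[4.2]{Quillen}.
Its second clause below follows from the first by the Borel spectral sequence.

\begin{lem}[Borel--Quillen]\label{lem:localization}
Let $P$ act on a compact Hausdorff space $X$.
Let $u$ generate $H^2(BP)$.
The restriction $H_P^*(X) \longra H_P^*(X^P)$ in Borel cohomology becomes an isomorphism upon inverting $u$.
In particular, if $H^*(X)$ has finite total dimension, then so does $H^*(X^P)$.
\end{lem}

These two lemmas already show that acyclicity alone does not make a fixed set.

\begin{exm}\label{exm:curve}
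Fix a nontrivial simple module $N$ over $\F_p[A_5]$, where $A_5$ is the alternating group.
Let $\Gamma_0$ be a free group of rank two with an epimorphism to $A_5$.
Suppose that a finitely generated free group $\Gamma_j$ with an epimorphism to $A_5$ is given.
Cocycles representing a basis of $H^1(\Gamma_j;N)$ define a homomorphism $\Gamma_j \longra N^k \rtimes A_5$.
Its image $\Pi$ is an extension of $A_5$ by a sum of copies of $N$, so $\Pi$ is perfect.
Thus there are a free group $\Gamma_{j+1}$ of larger finite rank and a homomorphism $\Gamma_{j+1} \longra [\Gamma_j,\Gamma_j]$ whose composite to $\Pi$ is onto.
Every class in $H^1(\Gamma_j;N)$ is inflated from $\Pi$, so $H^1(\Gamma_j;N) \longra H^1(\Gamma_{j+1};N)$ is injective.
Note $\dim H^1(\Gamma_j;N) = (\mathrm{rank}\,\Gamma_j - 1) \dim N$ is unbounded.

Realize these homomorphisms by maps of wedges of circles $R_j$, and let $F := \lim R_j$.
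This curve is integrally acyclic, but $H^1(F;N)$ has infinite dimension.
By the inflation--restriction sequence, so does $H^1(\widetilde{F})$, where $\widetilde{F} \longra F$ is the $A_5$-covering pulled back from $R_0$.

Assume that $F$ is the fixed set of a $P$-action on a locally compact ANR.
The projection $F \longra R_0$ extends to an invariant map on an invariant open neighborhood.
Pulling back the covering of $R_0$ gives a locally compact ANR with a $P$-action whose fixed set is $\widetilde{F}$.
This contradicts Lemmas~\ref{lem:compact} and \ref{lem:localization}.
\end{exm}

We now transfer Theorem~\ref{thm:obstruction} to ANRs of any homotopy type.
The device is to attach free orbits of cells, as in \cite{Jones}.

\begin{thm}\label{thm:ANR}
Let $P = \Z/p$ act on a locally compact ANR.
Suppose that the fixed set $F$ is compact and has the mod $p$ cohomology of a point.
Then $F$ admits no $p$-indelible map.
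\end{thm}

\begin{proof}
By Lemma~\ref{lem:compact}, there is a $P$-action on a compact ANR $X_0$ with fixed set $F \x Q$.
Since $F$ is connected, we may discard all components of $X_0$ but one.
Then $X_0$ is homotopy equivalent to a connected finite complex \cite{West}, of dimension at most $d$ for some $d \geqslant 3$.

Attaching a free orbit of cells, along the translates of one attaching map, produces a compact ANR with the same fixed set.
Kill the homotopy groups below degree $d$ in this way, in increasing order.
At each stage the first nonzero group is finitely generated, so finitely many cells suffice.
We obtain a $(d-1)$-connected compact ANR $X_1$ whose reduced homology is concentrated in degree $d$.

Relative to a fixed point, $\widetilde{H}_P^{d+i}(X_1) = H^i(P;H^d(X_1))$ and $\widetilde{H}_P^*(F \x Q)=0$.
Multiplication by $u$ is bijective on the cohomology of $P$ in positive degrees.
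So Lemma~\ref{lem:localization} gives $H^i(P;H^d(X_1))=0$ for all $i>0$.
Hence $H^d(X_1)$ is a free $\F_p[P]$-module, and so is its dual $H_d(X_1;\F_p) = \pi_d(X_1) \otimes \F_p$.
Lift a basis to $\pi_d(X_1)$, and attach a free orbit of $(d+1)$-cells along each lift.
The resulting compact ANR $X_2$ has the mod $p$ cohomology of a point, and its fixed set is still $F \x Q$.

By Lemma~\ref{lem:ptrivial} and Theorem~\ref{thm:obstruction}, $F \x Q$ admits no $p$-indelible map.
Therefore neither does its retract $F$ (\ref{rem:heredity}).
\end{proof}

\section{Construction of indelible maps}

For a spectrum $h$ and a compactum $Y$, write $h^i(Y) := [Y, \Omega^\infty \Sigma^i h]$, using a CW model of the target.
This is the \v{C}ech extension of the cohomology theory $h$.
It turns inverse limits of compacta into direct limits, has Mayer--Vietoris sequences for closed subsets, and satisfies strong excision.

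\begin{defn}\label{defn:sdim}
A compactum $Y$ has \textbf{stable dimension at most two} if, for every $1$-connected spectrum $h$ and closed subset $D$ of $Y$, the restriction $h^0(Y) \longra h^0(D)$ is surjective.
\end{defn}

\begin{rem}\label{rem:finite}
It suffices to check this on finite spectra $h$, of which there are countably many up to equivalence.
Indeed, a $1$-connected spectrum has a model with no cells below dimension two, and each class on a compactum comes from a finite subspectrum.
The case $h = \Sigma^2 H\Z$ says that the integral cohomological dimension satisfies $\dim_\Z Y \leqslant 2$.
\end{rem}

\begin{lem}\label{lem:vanish}
Let $Y$ have stable dimension at most two.
Then $h^0(D)=0$ for every $2$-connected spectrum $h$ and closed subset $D$ of $Y$.
\end{lem}

\begin{proof}
Let $D_1$ and $D_2$ be closed in $Y$.
Since $\Sigma^{-1} h$ is $1$-connected, the restriction $h^{-1}(D_1) \longra h^{-1}(D_1 \cap D_2)$ is surjective.
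By Mayer--Vietoris, $h^0(D_1 \cup D_2)$ injects into $h^0(D_1) \oplus h^0(D_2)$.
A class in $h^0(D)$ vanishes at each point, hence on each member of some finite closed cover of $D$.
So it is zero, by induction on the cover.
\end{proof}

The next lemma solves one extension problem.
It is the argument of \cite{DW} and \cite{Levin}, which we give in full for our targets.

\begin{lem}[after Dydak--Walsh and Levin]\label{lem:step}
Let $C$ be a closed subset of a connected polyhedron $L$.
Let $h$ be a $1$-connected finite spectrum, and let $a \in h^0(C)$.
Let $\phi_i: L \longra T_i$ be finitely many essential maps to test spaces.
There exist a connected polyhedron $L'$ and a map $g: L' \longra L$ such that each $\phi_i g$ is essential and the class $g^* a \in h^0(g\inv C)$ extends over $L'$.
\end{lem}

\begin{proof}
Let $\Omega$ be a countable CW model of $\Omega^\infty h$.
Represent $a$ by a map $\alpha$ to $\Omega$, defined on a neighborhood $U$ of $C$.
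Triangulate $L$ so finely that the union $A$ of the closed simplices meeting $C$ lies in $U$.
Let $B$ be the union of the other closed simplices.
Then $L = A \cup B$ and $B \cap C = \varnothing$.
Form the adjunction space
\[
W ~:=~ A \cup_\gamma (B \x \Omega), \quad\text{where}\quad \gamma: A \cap B \longra B \x \Omega ~;~ x \longmapsto (x,\alpha(x)).
\]
Define $q: W \longra L$ by the inclusion of $A$ and the projection to $B$.
Define $\beta: W \longra \Omega$ by $\alpha|_A$ and the projection to $\Omega$.
Since $q\inv(C)$ misses $B \x \Omega$, we have $\beta = \alpha q$ on $q\inv(C)$.

Let $T$ be a test space.
Then $\Map(L,T)$ and $\Map(W,T)$ are the pullbacks of the fibration $\Map(A,T) \longra \Map(A \cap B,T)$ to $\Map(B,T)$ and $\Map(B \x \Omega,T)$, respectively.
By Proposition~\ref{prop:test}(3), the map $\Map(B,T) \longra \Map(B \x \Omega,T)$ is a weak equivalence.
Hence so is $q^*: \Map(L,T) \longra \Map(W,T)$.
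In particular, each $\phi_i q$ is essential.

Choose a homotopy equivalence $e: W' \longra W$ from a connected, countable simplicial complex.
Exhaust $W'$ by connected finite subcomplexes $W_0 \subset W_1 \subset \cdots$.
By Proposition~\ref{prop:test}(2), Lemma~\ref{lem:tower} applies to the tower $\{\Map(W_r,T_i)\}_r$.
So a map $W' \longra T_i$ that is nullhomotopic on every $W_r$ is nullhomotopic.
As there are finitely many $i$, for some $r$ all the maps $\phi_i q e|_{W_r}$ are essential.
Take $L' := W_r$ and $g := q e|_{W_r}$.
The map $\beta e|_{W_r}$ represents the desired extension.
\end{proof}

We alternate this lemma with Proposition~\ref{prop:detect}.

\begin{thm}\label{thm:existence}
Let $M$ be a noncontractible $p$-torsion polyhedron.
There exist a compactum $Y$ of stable dimension at most two and a $p$-indelible map $Y \longra M$.
\end{thm}

\begin{proof}
Enumerate the $p$-pairs, up to isomorphism, as $(P_i,V_i)$ for $i \geqslant 0$.
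We construct connected triangulated polyhedra $M = L_0 \longleftarrow L_1 \longleftarrow \cdots$ and integers $m_0, m_1, \ldots$.
Write $f_k: L_k \longra M$ for the composite of the bonding maps, and write
\[
\tau_i: M \longra T_i := T_{m_i}(M,P_i,V_i)
\]
for the test map.
We shall maintain the condition:
\begin{equation}\label{eqn:essential}
\tau_i f_k \text{ is essential for all } i \leqslant k.
\end{equation}

A \emph{task of level $j$} is a triple $(C,h,a)$, where $C$ is a subcomplex of an iterated barycentric subdivision of $L_j$, where $h$ is taken from a countable list of all $1$-connected finite spectra, and where $a \in h^0(C)$.
There are countably many tasks of level $j$; enumerate them as soon as $L_j$ is constructed.
Fix in advance a surjection $k \longmapsto (j(k),t(k))$ from the nonnegative integers to the pairs of such, with $j(k) \leqslant k$.

Since $f_0 = \id_M$ is essential, Proposition~\ref{prop:detect} provides $m_0$ satisfying \eqref{eqn:essential} for $k=0$.
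Suppose that $L_0, \ldots, L_k$ and $m_0, \ldots, m_k$ are chosen.
Take the $t(k)$-th task of level $j(k)$, and pull its subset and its class back to $L_k$.
Apply Lemma~\ref{lem:step} to these and to the maps $\tau_0 f_k, \ldots, \tau_k f_k$.
We obtain $L_{k+1} \longra L_k$ such that the pulled-back class extends over $L_{k+1}$ and $\tau_i f_{k+1}$ is essential for $i \leqslant k$.
In particular, $f_{k+1}$ is essential.
So Proposition~\ref{prop:detect} provides $m_{k+1}$ such that $\tau_{k+1} f_{k+1}$ is essential.
This completes the induction.

Define $Y := \lim L_k$, with projections $\rho_k: Y \longra L_k$.
Since $T_i$ is an ANR (\ref{prop:test}), the set $[Y,T_i]$ is the direct limit of the sets $[L_k,T_i]$.
So each $\tau_i \rho_0$ is essential by \eqref{eqn:essential}.
That is, $\rho_0: Y \longra M$ is $p$-indelible.

Lastly, let $D$ be closed in $Y$, let $h$ be a $1$-connected finite spectrum, and let $b \in h^0(D)$.
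Note $D = \lim \rho_j(D)$, and $\rho_j(D)$ is a decreasing intersection of subcomplexes of iterated barycentric subdivisions of $L_j$.
By continuity, there is a task $(C,h,a)$ of some level $j$ such that $\rho_j(D) \subset C$ and $b = \rho_j^* a|_D$.
This task was performed at some step $k$.
The extension found there pulls back along $\rho_{k+1}$ to a class on $Y$ that restricts to $b$.
By Remark~\ref{rem:finite}, $Y$ has stable dimension at most two.
\end{proof}

\section{Cell-like images of polyhedra}

A surjective map of compacta is \textbf{cell-like} if each point-inverse has trivial shape.
We recall the resolution theorem \cite{Walsh}, and then the standard consequences of being cell-like \cite[II:11]{Bredon_sheaf} \cite{Lacher}.

\begin{lem}[Edwards--Walsh]\label{lem:EW}
Any compactum $Y$ with $\dim_\Z Y \leqslant n$ is the image under a cell-like map of a compactum of covering dimension at most $n$.
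\end{lem}

\begin{lem}[Vietoris--Begle \emph{et al.}]\label{lem:VB}
Let $c: A \longra F$ be a cell-like map of compacta.
For each closed subset $D$ of $F$, the map $c\inv(D) \longra D$ induces an isomorphism on cohomology, with coefficients in any sheaf on $D$.
If $A$ is a polyhedron, then $\dim_\Z F \leqslant \dim A$, the space $F$ is locally $k$-connected for all $k$, and $c$ is a weak homotopy equivalence.
\end{lem}

Any polyhedron $A$ is the fixed set of a homeomorphism of period $p$ of a compact ANR, namely a rotation of $A \x D^2$.
The main theorem says that a cell-like map can destroy this property without changing any cohomology.

\begin{thm}\label{thm:main}
Let $A$ be any polyhedron of dimension $n \geqslant 5$.
There exist a compactum $F$ and a cell-like map $c: A \longra F$ satisfying the following, for all primes $p$.
\begin{enumerate}
\item For every spectrum $h$ and every closed subset $D$ of $F$, the homomorphism $c^*: h^*(D) \longra h^*(c\inv D)$ is an isomorphism.
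\item $F$ admits a $p$-indelible map.
\item $F$ is not homeomorphic to the fixed set of any action of a $p$-toral group on a compact Hausdorff space of trivial shape.
\item $F$ is not homeomorphic to the fixed set of any action of $\Z/p$ on a locally compact ANR.
\end{enumerate}
\end{thm}

\begin{proof}
For each prime $p$, consider the $n$-connected Moore space $M_p := S^{n+1} \cup_p D^{n+2}$.
By Theorem~\ref{thm:existence}, there are a compactum $Y_p$ of stable dimension at most two and a $p$-indelible map $Y_p \longra M_p$.
Let $Y$ be the one-point compactification of $\coprod_p Y_p$.
A class on a closed subset of $Y$ is constant near the point at infinity, so extending it involves only finitely many $Y_p$.
Thus $Y$ has stable dimension at most two, and $\dim_\Z Y \leqslant 2$ (\ref{rem:finite}).

By Lemma~\ref{lem:EW}, there is a cell-like map $r: Z \longra Y$ with $\dim Z \leqslant 2$.
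By the Menger--N\"obeling theorem, $Z$ embeds in a $5$-simplex of $A$.
Define the compactum
\[
F ~:=~ A \cup_r Y,
\]
and let $c: A \longra F$ be the quotient map.
It is cell-like.
Moreover $Y$ is a closed subspace of $F$, and $F-Y$ is homeomorphic to $A-Z$, so $\dim(F-Y) \leqslant n$.

For (1), first let $h$ be $n$-connected.
Then $h^0$ vanishes on all compacta of dimension at most $n$, such as $c\inv(D)$ and the one-point compactification of $D-Y$.
By Lemma~\ref{lem:vanish}, it vanishes on $D \cap Y$.
So it vanishes on $D$, by the exact sequence of the pair $(D, D \cap Y)$.
Now let $h$ be arbitrary.
By this vanishing, killing the homotopy groups of $h$ above degree $n$ changes neither $h^0(D)$ nor $h^0(c\inv D)$.
Passing to the connective cover does not change $h^0$ of any compactum.
So in degree zero we may assume that $h$ has a finite Postnikov tower.
For such spectra, $c^*$ is an isomorphism in all degrees, by Lemma~\ref{lem:VB} and the five-lemma.
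The other degrees follow by suspending and desuspending $h$.

For (2), extend $Y_p \longra M_p$ over $Y$ by a constant.
Since $M_p$ is an $n$-connected ANR and $\dim(F-Y) \leqslant n$, the Kuratowski--Dugundji theorem extends it further to a map $f_p: F \longra M_p$.
This map is $p$-indelible by Remark~\ref{rem:heredity}.

Part (3) follows from (2), by Lemma~\ref{lem:ptrivial} and Theorem~\ref{thm:obstruction}.

For (4), assume that $\Z/p$ acts on a locally compact ANR $X$ with fixed set $F$.
By the Borsuk--Whitehead--Hanner adjunction theorem, $X' := X \cup_c \Cone(A)$ is a locally compact ANR.
Extend the action by the identity on the cone.
The fixed set of $X'$ is the mapping cone $F'$ of $c$, which is compact and is acyclic by Lemma~\ref{lem:VB}.
Since $\dim A = n$ and $M_p$ is $n$-connected, $f_p c$ is nullhomotopic.
So $f_p$ extends over $F'$, and the extension is $p$-indelible (\ref{rem:heredity}).
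This contradicts Theorem~\ref{thm:ANR}.
\end{proof}

We conclude with the Hilbert cube.
Recall that an action is \textbf{semifree} if it is free on the complement of its fixed set.

\begin{cor}\label{cor:main}
There exists a continuum $F$, with $\dim_\Z F \leqslant 5$, that is $k$-connected and locally $k$-connected for all $k$ and is acyclic in every generalized cohomology theory, such that no compactum with the shape of $F$ is the fixed set of:
\begin{enumerate}
\item a homeomorphism of $Q$ of prime-power period, or more generally an action of a $p$-toral group on a compact contractible Hausdorff space, for any $p$;
\item a semifree action of a nontrivial compact Lie group on $Q$, on a $Q$-manifold, or on any other locally compact ANR.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the $5$-simplex.
The listed properties of $F$ follow from its first part and Lemma~\ref{lem:VB}.
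Any compactum with the shape of $F$ is acyclic and admits a $p$-indelible map for every $p$ (\ref{rem:heredity}).
So (1) is excluded by Lemma~\ref{lem:ptrivial} and Theorem~\ref{thm:obstruction}.
A nontrivial compact Lie group has a subgroup of prime order, and in a semifree action the two have the same fixed set.
So (2) is excluded by Theorem~\ref{thm:ANR}.
\end{proof}

\begin{rem}
Every cell-like compactum is the fixed set of a semifree action on $Q$ of every nontrivial compact Lie group \cite{vMW}.
By Corollary~\ref{cor:main}, this is false for cell-like images of a cell.
Also, by Klee's theorem \cite{Klee}, our $F$ is the fixed set of periodic homeomorphisms of Hilbert space.
So local compactness cannot be dropped from Theorem~\ref{thm:main}(4).
\end{rem}

\end{document}
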